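\documentclass[11pt]{amsart}
\usepackage{amssymb,esint}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\D}{\mathcal{D}_s}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ds}{\Delta^s}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{On the ellipticity of the fractional Monge-Amp\`ere operator up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caffarelli and Charro proved that their fractional Monge-Amp\`ere operator is uniformly elliptic on strict subsolutions that are globally Lipschitz and semiconcave, for $1/2<s<1$. We prove that it is uniformly elliptic up to the boundary on the solution of the Dirichlet problem, which in general has neither property. This holds for all $0<s<1$, in every smooth uniformly convex domain and for arbitrary smooth exterior data. We also give the original theorem with an explicit ellipticity constant of optimal order, and we show that for rough exterior data the equation can degenerate at every point.
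\end{abstract}

\maketitle

\section{Introduction}

Consider the Dirichlet problem for $\det D^2u=f$ in a smooth uniformly convex domain, with smooth data and $f>0$. By the work of Caffarelli, Nirenberg and Spruck \cite{CNS} and Krylov \cite{K}, the Hessian of the convex solution lies between two positive multiples of the identity in the whole domain. The equation is therefore uniformly elliptic up to the boundary. The proof has three parts.
\begin{enumerate}
\item[(a)] Affine maps that almost preserve the domain control the tangential variation of the normal derivative.
\item[(b)] A barrier shows that the tangential second derivatives are strictly positive on the boundary.
\item[(c)] The equation then bounds the normal second derivative, and concavity carries the bounds to the interior.
\end{enumerate}

We prove the corresponding theorem for the operator introduced in \cite{CC},
\[
\D u(x)=\inf_{A\in\A}L_Au(x),\qquad
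L_Au(x)=\frac12\int_{\R^n}\frac{u(x+y)+u(x-y)-2u(x)}{|A^{-1}y|^{n+2s}}\,dy,
\]
where $\A$ is the set of symmetric positive definite matrices of determinant one. Restricting the infimum to $\lambda_{\min}(A)\geq\theta$ gives a uniformly elliptic operator $\D^\theta$. The main result of Caffarelli and Charro \cite[Theorem 3.1]{CC} states that $\D u=\D^\theta u$ in $\Omega$ for some $\theta>0$, provided that $s>1/2$, that $(1-s)\D u\geq\eta_0>0$ in $\Omega$, and that $u$ is Lipschitz and semiconcave in all of $\R^n$.

Jhaveri and Stinga \cite{JS} studied an obstacle problem in the same global setting. Under the same hypotheses on $u$ and $s$, Wu \cite{Wu} treated the fractional $2$-Hessian, and Gan and Jiao \cite{GJ} all fractional $k$-Hessians. For the $2$-Hessian, Charro, Gonz\'alez and Soria-Carro \cite{CGS} reached all $s\in(0,1)$ under a weaker, nonlocal semiconcavity assumption. In bounded domains, the equation $\D u=0$ appears in the study of fractional convex envelopes \cite{DQR}.

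Our concern is the problem
\begin{equation}\label{dir}
\D u=f\quad\text{in }\Omega,\qquad u=g\quad\text{in }\R^n\setminus\Omega .
\end{equation}
The theorem of \cite{CC} does not apply to it. Already in the unit ball, with $f=1$ and $g=0$, the solution is a multiple of $-(1-|x|^2)_+^s$, which is neither Lipschitz nor semiconcave.

Our hypotheses are as follows. The domain is smooth and uniformly convex, that is,
\begin{equation}\label{hyp1}
\Omega=\{\rho>0\}\neq\emptyset,\qquad \rho\in\mathcal C^\infty(\R^n),\qquad -CI\leq D^2\rho\leq-cI .
\end{equation}
The right-hand side has the regularity required in \cite{CC}:
\begin{equation}\label{hyp2}
f\ \text{is positive, Lipschitz and semiconvex in }\overline\Omega .
\end{equation}
The exterior datum need not be convex, nor a subsolution. We only ask that, for some $\sigma<2s$,
\begin{equation}\label{hyp3}
g\in\mathcal C^\infty(\R^n),\qquad |D^jg(x)|\leq C_j(1+|x|)^{\sigma-j}\quad\text{for all }j\geq0 .
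\end{equation}

For all $n\geq2$ and $0<s<1$ we prove the following.
\begin{itemize}
\item[(a)] In the theorem of \cite{CC}, $\theta^{2s}$ can be taken proportional to $\eta_0$ rather than to $\eta_0^{n(n-1)}$. The constant is explicit, and optimal up to a factor $22n$ (Theorem \ref{thm.sharp}).
\item[(b)] Problem \eqref{dir} has a unique viscosity solution. Its fractional Laplacians along lines lie between two positive constants, independent of the line and of the distance to $\partial\Omega$.
\item[(c)] Consequently $\D u=\D^\theta u=f$ in all of $\Omega$ for a single $\theta>0$. The solution is classical, and $(u-g)/\rho^s\in\mathcal C^{s+\alpha}(\overline\Omega)$ for some $\alpha>0$.
\item[(d)] Without regularity of the exterior datum, the equation $\D u=1$ may fail to be uniformly elliptic in every open subset of a ball (Theorem \ref{thm.example}).
\end{itemize}
Statements (b) and (c) form our main result, Theorem \ref{thm.main}. We know of no earlier result on ellipticity up to the boundary for $\D$. Two questions remain open here: whether its constants can be kept bounded as $s\to1$, and whether a H\"older continuous $f$ suffices, as it does in the second order case \cite{TW}.

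Section \ref{sec.prelim} fixes the notation, and Section \ref{sec.sharp} proves (a). Section \ref{sec.main} deduces the main theorem from a boundary expansion and a semiconcavity estimate for its remainder. These are established in Sections \ref{sec.exist}--\ref{sec.semi}, which follow the three classical steps above. Section \ref{sec.example} contains the example in (d).

\section{Notation and preliminaries}\label{sec.prelim}

We write $\omega_n$ for the area of $\Sp$, and
\[
\delta(u,x,y)=u(x+y)+u(x-y)-2u(x),\qquad
\Ds_eu(x)=\int_0^\infty\frac{\delta(u,x,te)}{t^{1+2s}}\,dt\quad(e\in\R^n).
\]
For functions of one variable we write $\Ds=\Ds_1$. Recall that $\Ds t_+^s=0$ in $(0,\infty)$.

By a \emph{form} we mean an even function on $\R^n$ that is homogeneous of degree $2s$. Following \cite{CGS}, we regard $e\mapsto\Ds_eu(x)$ as a form, denoted by $\Ds_\bullet u(x)$. Its second differences are
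\begin{equation}\label{xray}
\delta\big(\Ds_\bullet u(x),e,z\big)=\int_\R\frac{\delta(u,x+te,tz)}{|t|^{1+2s}}\,dt .
\end{equation}
A form $h$ that is $\mathcal C^2$ on $\Sp$ satisfies $|\delta(h,e,z)|\leq C|z|^{2s}$ for all $e,z$.

For any matrix $B$ put $\langle h\rangle_B=\frac12\int_{\Sp}h(Be)\,de$ and $L_Bu(x)=\langle\Ds_\bullet u(x)\rangle_B$. By polar coordinates this agrees with the earlier definition on $\A$. For $A\in\A$, $\xi\in\R^n$ and $N\geq0$,
\begin{equation}\label{amgm}
\big\langle|e|^{2s}+N|\xi\cdot e|^{2s}\big\rangle_A\geq c\big(\lambda_{\max}(A)^{2s}+N|\xi|^{2s}\lambda_{\min}(A)^{2s}\big)\geq c\max\{1,N|\xi|^{2s}\}^{1/n},
\end{equation}
because $\lambda_{\max}^{n-1}\lambda_{\min}\geq1$. If $B$ has columns $e,z_2,\dots,z_n$, then by symmetry
\begin{equation}\label{thin}
\langle h\rangle_B=c_*h(e)+\frac14\int_{\Sp}\delta\Big(h,\xi_1e,\sum_{j\geq2}\xi_jz_j\Big)\,d\xi,\qquad c_*=\frac12\int_{\Sp}|\xi_1|^{2s}d\xi .
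\end{equation}
Suppose that $|z_j|\leq\zeta\leq1$ and $0<\alpha\leq2s$, and that $\delta(h,e,z)\leq C(|z|^\alpha+|z|^{2s})$ for $z$ in the span of the $z_j$. Then homogeneity gives
\begin{equation}\label{thin2}
\langle h\rangle_B\leq c_*h(e)+C\zeta^\alpha .
\end{equation}
Testing the equation with such thin matrices is the basic device of \cite{CC}.

Viscosity sub- and supersolutions are understood as in \cite{CS1,CC}. One replaces $u$, in a neighborhood of $x$, by a $\mathcal C^2$ function that touches it strictly at $x$, and evaluates the operator on the resulting function. All sub- and supersolutions below are continuous in $\R^n$ and grow at most like $|x|^\sigma$ for some $\sigma<2s$. In the next two lemmas $\Omega$ is any open set and $f$ is continuous.

\begin{lemma}\label{lem.sub}
Let $\D u\geq f$ in $\Omega$. Then, in the sense of distributions, $L_Bu\geq|\det B|^{2s/n}f$ in $\Omega$ for every $B$, and $\Ds_eu\geq0$ on every segment of direction $e$ in $\Omega$. Suppose in addition that $\delta(u,x',y)\leq m(|y|)$ for $x'$ near $x\in\Omega$ and small $y$, where $m\geq0$ and $\int_0^1m(t)t^{-1-2s}dt<\infty$. Then these inequalities hold at $x$, with absolutely convergent integrals.
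\end{lemma}

\begin{proof}
For invertible $B$, polar decomposition and homogeneity reduce the claim to $B\in\A$. Then $L_B$ is a fractional Laplacian in other coordinates, for which viscosity and distributional subsolutions coincide. The mollifications $u_k$ of $u$ satisfy the mollified inequality pointwise. By continuity they do so for singular $B$ too, and $B$ of rank one gives $\Ds_eu_k\geq0$. Let $k\to\infty$, using Fatou's lemma for the last assertion.
\end{proof}

\begin{lemma}\label{lem.super}
Let $\D u\leq f$ in $\Omega$, and let a $\mathcal C^2$ function touch $u$ locally from below at $x\in\Omega$, so that $\Ds_eu(x)\in(-\infty,\infty]$. If $h$ is a continuous form and $h<\Ds_\bullet u(x)$ on $\Sp$, then $\inf_\A\langle h\rangle_A\leq f(x)$.
\end{lemma}

\begin{proof}
We may assume that the contact is strict. Let $u_r$ be the test function in $B_r(x)$ and $u$ elsewhere. The forms $\Ds_\bullet u_r(x)$ are continuous and increase to $\Ds_\bullet u(x)$ as $r\downarrow0$. By compactness they exceed $h$ on $\Sp$ for small $r$. Since $\D u_r(x)\leq f(x)$, the claim follows.
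\end{proof}

In connection with \eqref{dir}, the positive constants $c,C$ depend on $n,s,\rho,f,g$, and $X\approx Y$ means $cY\leq X\leq CY$. We abbreviate $\rho_+^s$ to $\rho^s$. For $x\in\Omega$ and $e\in\Sp$ we always write
\[
d=\rho(x),\qquad p=|\nabla\rho(x)\cdot e|,\qquad \ell=p+\sqrt d .
\]
The symbol $o(1)$ denotes a bounded quantity that tends to zero with $d$, uniformly in the other variables. We have $d\approx\operatorname{dist}(x,\partial\Omega)$. If $t_-<0<t_+$ are the zeros of $t\mapsto\rho(x+te)$, then \eqref{hyp1} gives
\begin{equation}\label{chord}
|\rho(x+te)|\approx|t-t_-||t-t_+|,\qquad t_+-t_-\approx\ell,\qquad\min|t_\pm|\approx d/\ell .
\end{equation}
Finally, let
\[
G(x,e)=\Ds_eg(x),\qquad q(x,e)=-\Ds_e\rho^s(x).
\]
By \eqref{hyp3}, $G$ is smooth on $\overline\Omega\times\Sp$. So is $q$, by the next lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem.chord}
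Let $F\in\mathcal C^\infty(\overline\Omega\times\Sp)$. Then $(x,e)\mapsto\Ds_e(F(\cdot,e)\rho^s)(x)$ extends to a function in $\mathcal C^\infty(\overline\Omega\times\Sp)$. Conversely, every function in this space arises in this way from some $F$.
\end{lemma}

Since $\Ds t_+^s=0$ in $(0,\infty)$,
\begin{equation}\label{q}
q(x,e)=\int_\R\frac{(d+t\nabla\rho(x)\cdot e)_+^s-\rho^s(x+te)}{|t|^{1+2s}}\,dt\geq c .
\end{equation}
Indeed, the numerator is nonnegative by concavity. If $\nabla\rho(x)\cdot e\geq0$, as we may assume, it is at least $c\ell^{2s}$ for $C\ell<t<2C\ell$.

\begin{lemma}\label{lem.k}
Let $x\in\Omega$. Assume $|k(y)|\leq C(|y-x|+d)$ in $\Omega$ and $|\nabla k|+d|D^2k|\leq C$ in $B_{cd}(x)$. Then $|\Ds_e(k\rho^s)(x)|\leq Cp+o(1)$ for $e\in\Sp$.
\end{lemma}

\begin{proof}
In $B_{cd}(x)$ we have $|k\rho^s|\leq Cd^{1+s}$ and $|D^2(k\rho^s)|\leq Cd^{s-1}$. Hence the range $t<cd$ and the value at $x$ contribute at most $Cd^{1-s}$. Since $\rho(x+te)\leq d+p|t|$, the rest is bounded by $C\int_{cd}^{C\ell}t^{-2s}(d^s+p^st^s)\,dt\leq o(1)+C\ell$.
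\end{proof}

\section{The optimal ellipticity constant}\label{sec.sharp}

We begin with the setting of \cite{CC}, allowing a general semiconcavity modulus as in \cite{CGS}.

\begin{theorem}\label{thm.sharp}
Let $0<s<1$, and let $(1-s)\D u\geq\eta_0>0$ in an open set $\Omega$ in the viscosity sense. Assume that $\delta(u,x,y)\leq m(|y|)$ for all $x,y\in\R^n$, where $m\geq0$ and
\[
\mu=(1-s)\int_0^\infty\frac{m(t)}{t^{1+2s}}\,dt<\infty .
\]
Then $\D u=\D^\theta u$ in $\Omega$ in the classical sense, with
\[
\theta^{2s}=\frac{2\eta_0}{11\,n\,\omega_n\,\mu}.
\]
The statement becomes false for any $\theta^{2s}>4\eta_0/(\omega_n\mu)$, however small $\eta_0/\mu$ is.
\end{theorem}

\begin{remark}
For $s>1/2$ and $m(t)=\min\{2Lt,Ct^2\}$, the number $\mu$ is the constant $\mu_1$ of \cite{CC}, where $\theta^{2s}$ is of order $(\eta_0/\mu_1)^{n(n-1)}$. Our constant is stable as $s\to1$. Gan and Jiao \cite{GJ} estimate the derivative of $L_Au$ with respect to the smallest eigenvalue of $A$. For $s>1/2$, that estimate also leads to the first power of $\eta_0$, with an unspecified constant.
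\end{remark}

In the local case the bound can be read off from the minimizer, $A^2=(\det D^2u)^{1/n}(D^2u)^{-1}$. No such formula is available here. Instead we write $L_A$ as an average of operators acting on hyperplanes.

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
1. Fix $x\in\Omega$, and put $h=(1-s)\Ds_\bullet u(x)$, $F(B)=\fint_{\Sp}h(Be)\,de$ and $\eta=\inf_\A F$. By Lemma \ref{lem.sub} and \eqref{xray},
\[
h\geq0,\qquad\eta\geq2\eta_0/\omega_n,\qquad F(B)\geq\eta|\det B|^{2s/n},\qquad\delta(h,e,z)\leq2\mu|z|^{2s}.
\]
Let $A\in\A$, $\nu\in\Sp$ and $P_\nu=I-\nu\otimes\nu$. For $y$ parallel to $A^{-1}\nu$, the matrix $B=AP_\nu+y\otimes\nu$ has $|\det B|=|y||A^{-1}\nu|$. Reflecting $e$ across $\nu^\perp$ and using $\fint|e\cdot\nu|^{2s}de\leq n^{-s}$, we get
\[
\eta\big(|y||A^{-1}\nu|\big)^{2s/n}\leq F(B)\leq F(AP_\nu)+\mu n^{-s}|y|^{2s}.
\]
The best choice of $|y|$ gives
\[
F(AP_\nu)\geq\Big(1-\frac1n\Big)\bigg(\frac{\eta^n|A^{-1}\nu|^{2s}}{n^{1-s}\mu}\bigg)^{\frac1{n-1}}.
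\]

We now average in $\nu$. For independent, uniformly distributed $e,\nu\in\Sp$, the vector $P_\nu e$ has a rotation invariant law and length at most one. Hence $\fint F(AP_\nu)\,d\nu\leq F(A)$. If $X$ is a standard Gaussian vector, then $\fint\log|\nu_1|\,d\nu=\mathbb E\log|X_1|-\mathbb E\log|X|\geq-\log(2\sqrt n)$. By Jensen's inequality,
\[
\fint|A^{-1}\nu|^{\frac{2s}{n-1}}d\nu\geq\big(2\sqrt n\,\lambda_{\min}(A)\big)^{-\frac{2s}{n-1}}.
\]
Since $4(1-1/n)^{1-n}<10.9$, we obtain
\[
\Big(\frac{F(A)}\eta\Big)^{n-1}\geq\frac{\eta}{10.9\,n\,\mu\,\lambda_{\min}(A)^{2s}} .
\]
If $\lambda_{\min}(A)<\theta$, the right-hand side exceeds $11/10.9$. Such matrices therefore do not affect the infimum.

\smallskip
2. For the optimality, take $B=\operatorname{diag}(1,\dots,1,\ep)$ with $0<\ep<1$, and $u(x)=-\exp(-|Bx|^2/2)$. The modulus $m(t)=\min\{t^2,2\}$ is admissible. At $x=0$ we have $h(e)=h_0|Be|^{2s}$ with $h_0\geq0.6\,\mu$, because $2(1-\exp(-t^2/2))\geq0.6\,m(t)$. By concavity, $\fint|BAe|^{2s}de$ is at least the mean of the $2s$-th powers of the singular values of $BA$. It is thus at least $\ep^{2s/n}$, with equality exactly when $A=\ep^{1/n}B^{-1}$. By continuity, the hypotheses hold near $0$ with $\eta_0=\omega_n\mu\,\ep^{2s/n}/4$. The only minimizer at $0$ has $\lambda_{\min}^{2s}=\ep^{2s/n}=4\eta_0/(\omega_n\mu)$.
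\end{proof}

\section{Uniform ellipticity up to the boundary}\label{sec.main}

We now state the main result. Hypotheses \eqref{hyp1}--\eqref{hyp3} are in force from here to the end of Section \ref{sec.semi}.

\begin{theorem}\label{thm.main}
Let $n\geq2$ and $0<s<1$, and assume \eqref{hyp1}--\eqref{hyp3}. Then problem \eqref{dir} has a unique viscosity solution $u\in\mathcal C(\R^n)$. There are positive constants $\mu_0,\mu_1,\theta$, depending only on $n,s,\Omega,f,g$, such that
\begin{equation}\label{lines}
\mu_0\leq\Ds_eu(x)\leq\mu_1\qquad\text{for all }x\in\Omega,\ e\in\Sp,
\end{equation}
and, in the classical sense,
\[
\D u(x)=\D^\theta u(x)=f(x)\qquad\text{for all }x\in\Omega .
\]
Moreover, $u\in\mathcal C^{2s+\alpha}_{\rm loc}(\Omega)$ and $(u-g)/\rho^s\in\mathcal C^{s+\alpha}(\overline\Omega)$ for some $\alpha>0$.
\end{theorem}

\begin{remark}
For $n\geq3$, convexity of the domain is not enough. Let $f=1$ and $g=0$, and suppose that $\Omega\subset\{0<x_n<R\}$ has a flat piece of boundary in $\{x_n=0\}$. If $\D^\theta u=1$, comparison gives $u\geq-C(x_n(R-x_n))_+^s$. On the other hand, $\Omega$ contains ellipsoids of volume $\approx t$ centered at height $t$. If $\D u\geq1$, comparison for the $L_A$ adapted to such an ellipsoid gives $u\leq-ct^{2s/n}$ at its center. The two bounds are incompatible for small $t$.
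\end{remark}

The proof rests on two propositions. The first separates from $u$ the term responsible for its lack of regularity. Put $\kappa=\min\{1,2s\}$, and note that $\kappa>s$.

\begin{proposition}\label{prop.exp}
Problem \eqref{dir} has a unique solution $u$, and
\[
u=\phi+v,\qquad\phi=g+a\rho^s,
\]
where $a$ is Lipschitz in $\overline\Omega$ and $|D^ja|\leq C_j\rho^{1-j}$ in $\Omega$ for $j\geq1$. The remainder $v$ vanishes outside $\Omega$. For $x\in\Omega$, $\xi\in\R^n$, $e\in\Sp$ and $t_1>0$, it satisfies
\begin{gather}
|v(x)|\leq Cd^{2s},\qquad|\partial_\xi v(x)|\leq C\big(d^s|\xi|+d^{s-1}|\nabla\rho(x)\cdot\xi|\big),\label{vbound}\\
\bigg|\int_{|t|>t_1}\frac{v(x+te)-v(x)}{|t|^{1+2s}}\,dt\bigg|\leq C\big((d/t_1)^{2s}+p^\kappa\big),\label{tail}
\end{gather}
where $\partial_\xi$ is any Dini derivative. The function $H(x,e)=G(x,e)-a(x)q(x,e)$ satisfies
\begin{equation}\label{tang}
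H(x,e)\geq c\qquad\text{if }x\in\partial\Omega\text{ and }e\in\Sp\text{ is tangent to }\partial\Omega\text{ at }x .
\end{equation}
\end{proposition}

The second says that the remainder is semiconcave, in a scale invariant way.

\begin{proposition}\label{prop.semi}
There is $\gamma\in(0,1-s)$ such that
\[
\delta(v,x,y)\leq C|y|^{2s}\Big(\frac{|y|}{|y|+\rho_+(x)}\Big)^\gamma\qquad\text{for all }x,y\in\R^n,\ y\neq0 .
\]
\end{proposition}

We also need three estimates for the explicit term.

\begin{lemma}\label{lem.phi}
Let $2s<\beta<1+s$, $x\in\Omega$ and $e\in\Sp$. Then:
\begin{enumerate}
\item[(i)] $|\Ds_e\phi(x)-H(x,e)|\leq Cp+o(1)$;
\item[(ii)] $|\Ds_e[\delta(\phi,\cdot,y)](x)|\leq C(|y|/d)^\beta$ if $|y|\leq cd$;
\item[(iii)] $|\delta(\Ds_\bullet\phi(x),e,z)|\leq C(\ell_0)|z|^\beta$ if $\ell\geq\ell_0>0$ and $|z|\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi=(g+a(x)\rho^s)+k\rho^s$ with $k=a-a(x)$. Part (i) is Lemma \ref{lem.k}. Since $G$ and $q$ are smooth, only $k\rho^s$ matters in (ii) and (iii).

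In $B_{cd}(x)$ we have $|D^j(k\rho^s)|\leq Cd^{1+s-j}$. So the range $|t|<cd$ contributes at most $C|y|^2d^{-1-s}$ to (ii), and so does the value at $x$. By \eqref{xray}, the same range contributes at most $C|z|^2d^{1-s}$ to (iii).

Let $C_1$ be twice the maximum of $|\nabla\rho|$ within distance $2$ of $\Omega$. If $|Y|\leq1$ and $|X-x|\geq c(d+|Y|)$, then
\begin{equation}\label{XY}
|\delta(k\rho^s,X,Y)|\leq C|X-x|\,|Y|^\beta\big(|\rho(X)|+|Y|\big)^{s-\beta}.
\end{equation}
Indeed, if $\rho(X)\geq C_1|Y|$, then $|D^2(k\rho^s)|\leq C|X-x|\rho(X)^{s-2}$ between $X-Y$ and $X+Y$. If $|\rho(X)|<C_1|Y|$, each term is at most $C|X-x||Y|^s$. Otherwise all three terms vanish.

For (ii), let $T$ be the positive zero of $\rho(x+te)+C_1|y|$. By concavity this function is at least $d(1-t/T)$ on $(0,T)$. Using $t^{-2s}\leq Cd^{-s}t^{-s}$, we find that the range $t>cd$ contributes at most
\[
C|y|^\beta d^{-\beta}\int_0^Tt^{-s}(1-t/T)^{s-\beta}dt\leq C(|y|/d)^\beta .
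\]
Negative $t$ are treated in the same way. For (iii), \eqref{chord} and \eqref{XY} bound the range $|t|>cd$ by
\[
C|z|^\beta\int_{-C}^C|t|^{\beta-2s}|t-t_-|^{s-\beta}|t-t_+|^{s-\beta}dt .
\]
This integral is bounded because $t_+-t_-\geq c\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
1. \emph{The upper bound.} Fix $x\in\Omega$ and let $h=\Ds_\bullet u(x)$. By Proposition \ref{prop.semi}, the last part of Lemma \ref{lem.sub} applies, and so
\begin{equation}\label{below}
h\geq0,\qquad\langle h\rangle_B\geq c|\det B|^{2s/n}.
\end{equation}
Lemma \ref{lem.phi}(i) bounds $\Ds_e\phi(x)$. For $\Ds_ev(x)$ we use Proposition \ref{prop.semi} when $t<d$, and \eqref{tail} when $t>d$. Hence $h\leq C$ on $\Sp$.

\smallskip
2. \emph{The lower bound on short chords.} Let $\zeta>0$ be small. Write $h=H(x,\cdot)+h_1+h_2$, where
\[
h_1(\xi)=\int_0^{d/\zeta}\frac{\delta(v,x,t\xi)}{t^{1+2s}}\,dt .
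\]
For $|\xi|,|z|\leq2$, Proposition \ref{prop.semi} gives
\[
\delta(h_1,\xi,z)=\int_{|t|<d/\zeta}\frac{\delta(v,x+t\xi,tz)}{|t|^{1+2s}}\,dt\leq C|z|^{2s}\log\frac1\zeta .
\]
Lemma \ref{lem.phi}(i) and \eqref{tail}, applied in the direction $\xi/|\xi|$ with $t_1=|\xi|d/\zeta$, give
\[
|h_2(\xi)|\leq C\big(\zeta^{2s}+|\nabla\rho(x)\cdot\xi|^\kappa\big)+o(1).
\]
Also, $|\delta(H(x,\cdot),\xi,z)|\leq C|z|^{2s}$.

Now let $e\in\Sp$, and suppose that $\ell$ is so small, depending on $\zeta$, that $p^\kappa+o(1)\leq\zeta^{2s}$. Take $z_2,\dots,z_{n-1}$ of length $\zeta$, orthogonal to each other, to $e$ and to $\nabla\rho(x)$. Take $z_n$ parallel to $\nabla\rho(x)$, of length $\zeta^{2s/\kappa}$. Then \eqref{thin} and \eqref{below} give
\[
c\,\zeta^{\frac{2s}n\left(n-2+\frac{2s}\kappa\right)}\leq c_*h(e)+C\zeta^{2s}\log\frac1\zeta .
\]
Since $\kappa>s$, the exponent on the left is smaller than $2s$. Fixing $\zeta$ small, we find $\ell_0>0$ such that $h(e)\geq c$ whenever $\ell\leq\ell_0$.

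\smallskip
3. \emph{The lower bound on long chords.} Let $\ell>\ell_0$. If $d\geq\ell_0^2/4$, set $\Pi=e^\perp$. Otherwise $p\geq\ell_0/2$, and we set $\Pi=\nabla\rho(x)^\perp$. We claim that
\begin{equation}\label{long}
\int_\R\frac{\delta(v,x+te,tz)}{|t|^{1+2s}}\,dt\leq C|z|^{2s}\log\frac1{|z|}\qquad\text{for }z\in\Pi,\ |z|\leq c .
\end{equation}
The integrand vanishes for $|t|>C$. By Proposition \ref{prop.semi} it is always at most $C|z|^{2s}/|t|$, and the range $|t|<cd$ contributes at most $C|z|^{2s}$. This settles the first case.

In the second case we may assume $\nabla\rho(x)\cdot e=p$. The integrand then vanishes for $t<-d/p$, so only $cd<t<|z|^{1/(1-s)}$ remains to be considered. For such $t$ we have $\rho\approx t$ and $|\nabla\rho\cdot z|\leq Ct|z|$ between the points $x+te\pm tz$. By \eqref{vbound}, $|\delta(v,x+te,tz)|\leq Ct^{1+s}|z|$. This range contributes at most $C|z|^2$, and \eqref{long} follows.

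Fix $\alpha$ with $2s(1-1/n)<\alpha<2s$. Then $\delta(h,e,z)\leq C(|z|^\alpha+|z|^{2s})$ for all $z\in\Pi$. For small $z$ this follows from \eqref{xray}, \eqref{long} and Lemma \ref{lem.phi}(iii), and for the others from Step 1. Let $z_2,\dots,z_n$ be $\zeta$ times an orthonormal basis of $\Pi$. By \eqref{thin2} and \eqref{below},
\[
c\,\zeta^{2s(1-1/n)}\leq c_*h(e)+C\zeta^\alpha .
\]
A small $\zeta$ gives $h(e)\geq c$. This completes the proof of \eqref{lines}.

\smallskip
4. \emph{Conclusion.} Let $\psi$ be a test function touching $u$ strictly from below at $x$ in a small ball, and equal to $u$ outside it. Lemma \ref{lem.super} applies to the form $\tilde h(e)=\max\{\Ds_e\psi(x),\mu_0|e|^{2s}/2\}$. By \eqref{amgm}, there is $\theta>0$, independent of $x$ and $\psi$, such that $\langle\tilde h\rangle_A\geq1+\max f$ whenever $\lambda_{\min}(A)<\theta$. Hence $\D^\theta\psi(x)\leq f(x)$. As $\D^\theta\geq\D$, the function $u$ is a viscosity solution of $\D^\theta u=f$.

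Thus $w=u-g$ is continuous, vanishes outside $\Omega$, and solves $\inf_A(L_Aw+c_A)=0$ in $\Omega$. The kernels are homogeneous, and uniformly positive and smooth on $\Sp$. The functions $c_A=L_Ag-f$ are uniformly Lipschitz. Bounded viscosity solutions of such equations belong to $\mathcal C^{2s+\alpha}_{\rm loc}$ for some $\alpha>0$, by the nonlocal Evans--Krylov theorem \cite{CS2} in the form of \cite[Theorem 1.3]{Se}. In a smooth domain with zero exterior datum they satisfy $w/\rho^s\in\mathcal C^{s+\alpha}(\overline\Omega)$, by \cite[Theorem 1.3]{RS}. In particular $\D^\theta u=f$ pointwise, while $\D u\geq f$ pointwise by Lemma \ref{lem.sub}.
\end{proof}

\section{Comparison, existence and tangential estimates}\label{sec.exist}

We use comparison in the following local form. Mollifiers are taken to be even, so that the mollifications of $g$ converge uniformly.

\begin{lemma}\label{lem.comp}
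Let $\D u\leq f$ in $\Omega$, and let $Q\subset\Omega$ be compact. Let $S$ be the uniform limit of its mollifications, and suppose that $L_AS\geq F$ near $Q$ in the sense of distributions for all $A\in\A$, with $F$ continuous. Let $\psi$ be $\mathcal C^2$ near $Q$, with $\Ds_e\psi$ finite on $Q$, and let $\ep_0>0$. Assume that for each $x\in Q$ there is a continuous form $h_x$ with
\[
h_x<\Ds_\bullet\psi(x)\ \text{ on }\Sp,\qquad\inf_\A\langle h_x\rangle_A\geq f(x)-F(x)+\ep_0 .
\]
If $S+\psi\leq u$ outside $Q$, then $S+\psi\leq u$ in $\R^n$.
\end{lemma}

\begin{proof}
Suppose not. For a fine mollification $S_k$, the function $S_k+\psi-u$ attains its global maximum at some $x\in Q$. There $\Ds_\bullet u(x)>\Ds_\bullet S_k(x)+h_x$ on $\Sp$. Lemma \ref{lem.super} gives $F_k(x)-F(x)+\ep_0\leq0$, which is false for large $k$.
\end{proof}

The next result corresponds to step (a) of the classical proof.

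\begin{proposition}\label{prop.exist}
Problem \eqref{dir} has a unique solution $u$. The quotient $b=(u-g)/\rho^s$ is bounded in $\Omega$, and
\begin{equation}\label{lip}
|b(x)-b(x')|\leq C\Big(|x-x'|+\frac{|\rho(x)-\rho(x')|}{\rho(x)}\Big)\qquad\text{for }x,x'\in\Omega .
\end{equation}
\end{proposition}

\begin{proof}
1. Let $S$ and $u$ be two solutions. By \eqref{q} and \eqref{amgm}, Lemma \ref{lem.comp} applies with $\psi=-\ep(1+\rho^s)$ and $Q=\{S-u\geq\ep\}$. Letting $\ep\to0$ gives uniqueness.

By \eqref{q} we can fix $K$ so large that $g-K\rho^s$ is a subsolution and $L_I(g+K\rho^s)<0$ in $\Omega$. Let $\mathcal P$ be the set of continuous $w\geq-K\rho^s$ that vanish outside $\Omega$ and for which $g+w$ is a subsolution. It is closed under taking maxima. Its elements satisfy $w\leq K\rho^s$, as one sees by touching $g+w$ from above with $g+K\rho^s+\text{const}$. Let $\bar w=\sup\mathcal P$.

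\smallskip
2. Let $r$ be the quantity in parentheses in \eqref{lip}. We may assume that $r$ is small. If $x$ is near $\partial\Omega$, where $|\nabla\rho|\geq c$, choose a matrix $N$ with $N^t\nabla\rho(x')=\nabla\rho(x)$ and $|N-I|\leq Cr$. Otherwise let $N=I$. In both cases
\[
\rho\big(x'+N(z-x)\big)-\rho(z)\geq-Cr\big(\rho(x)+|z-x|^2\big)\qquad\text{for }z\in\overline\Omega .
\]
In the first case this is Taylor's formula at $z=x$, and in the second it follows from $\rho(x)\geq c$. Put $\lambda=1-K_1r$ and $Tz=x'+\lambda N(z-x)$. By \eqref{hyp1},
\[
\rho\big(x+\lambda(z-x)\big)\geq\lambda\rho(z)+K_1r\big(\rho(x)+c|z-x|^2\big).
\]
For a large fixed $K_1$ we conclude that $T(\Omega)\subset\Omega$.

Given $w\in\mathcal P$, consider
\[
\tilde w=(w-K\rho^s)\circ T+(K-K_2r)\rho^s .
\]
This function is nonpositive outside $\Omega$. Write $g+\tilde w=(g+w)\circ T+\psi$. The first term is a subsolution in $\Omega$ with right-hand side $\det(\lambda N)^{2s/n}f\circ T\geq f-Cr$. For the second, the smoothness of $G$ and $q$ gives, for $e\in\Sp$,
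\[
\Ds_e\psi(z)=(G-Kq)(z,e)-(G-Kq)(Tz,\lambda Ne)+K_2r\,q(z,e)\geq(cK_2-C)r .
\]
For large $K_2$ it follows that $\max\{\tilde w,-K\rho^s\}\in\mathcal P$. Evaluating at $x$ and taking the supremum over $w$, we get $\bar w(x')-\bar w(x)\leq Cr\rho^s(x)$. Exchanging $x$ and $x'$ yields \eqref{lip} for $\bar w/\rho^s$. In particular, $\bar w$ is continuous.

\smallskip
3. By Dini's theorem, $u=g+\bar w$ is a uniform limit of subsolutions. It is therefore a subsolution, since this can be checked for one matrix at a time.

Suppose that it is not a supersolution. Then $\D\psi(x)>f(x)$ for some $\psi$ that is $\mathcal C^2$ near $x$, touches $u$ strictly from below there, and equals $u$ elsewhere. Raising $\psi$ away from $x$, we obtain a continuous $\tilde\psi\leq u$, equal to $\psi$ near $x$, with $\Ds_e\tilde\psi(x)\geq\Ds_e\psi(x)+\ep$ on $\Sp$ for some $\ep>0$. The function $\Ds_e\tilde\psi(z)$ is jointly continuous for $z$ near $x$. So we can add to $\tilde\psi$ a small bump at $x$, in such a way that the sum is a classical subsolution near the support of the bump. The maximum of this sum and $u$ contradicts the definition of $\bar w$.
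\end{proof}

For step (b) we use a barrier that is $s$-harmonic on all chords of a fixed direction. By Lemma \ref{lem.chord} there is a function $a_e(x)$, smooth in $(x,e)\in\overline\Omega\times\Sp$, such that $\Gamma_e=g+a_e\rho^s$ satisfies $\Ds_e\Gamma_e=0$ in $\Omega$.

\begin{lemma}\label{lem.tang}
We have $b\leq a_e-c$ in $\Omega$ for every $e\in\Sp$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.chord}, the forms $\Ds_\bullet\Gamma_e(x)$ are smooth on $\Sp$, uniformly in $x$ and $e$. They vanish at $e$. For $B=e\otimes e+\zeta(I-e\otimes e)$, estimate \eqref{thin2} gives $L_B\Gamma_e\leq C\zeta^{2s}$. Thus $A=(\det B)^{-1/n}B\in\A$ satisfies $L_A\Gamma_e\leq C\zeta^{2s/n}$. Fixing first $\zeta$ and then $c$ small, we get $L_A(\Gamma_e-c\rho^s)<f$ in $\Omega$. Since $L_Au\geq f$, the difference $u-(\Gamma_e-c\rho^s)$ cannot have a positive maximum.
\end{proof}

\section{Expansion of the solution at the boundary}\label{sec.exp}

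In this section we prove Proposition \ref{prop.exp}. The main point is that the profile of $u-g$ along a normal has, up to a small error, a bounded one-dimensional fractional Laplacian. This replaces the classical bound for the normal second derivative.

Fix $x_0\in\partial\Omega$; all estimates will be uniform in $x_0$. Put $w=u-g$ and
\[
U(\tau)=w\Big(x_0+\tau\frac{\nabla\rho(x_0)}{|\nabla\rho(x_0)|^2}\Big).
\]
Then $|U|\leq C\tau_+^s$. Along this line $\rho=\tau+O(\tau^2)$. For a small $\tau_0>0$, Lemma \ref{lem.sub} gives $\Ds U\geq-C$ in $(0,\tau_0)$, and \eqref{lip} gives
\begin{equation}\label{oneD}
|w(y)-U(\rho(y))|\leq C_0|y-x_0|\rho^s(y)\qquad\text{if }\rho(y)\leq\tau_0 .
\end{equation}

Let $F$ be continuous with $|F|\leq C\tau_+^s$. Its $s$-harmonic replacement in $(0,r)$ is given by the Poisson formula
\[
\mathcal H_rF(\tau)=\frac{\sin\pi s}\pi\int_r^\infty\Big(\frac{\tau(r-\tau)}{\sigma(\sigma-r)}\Big)^s\frac{F(\sigma)}{\sigma-\tau}\,d\sigma .
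\]
For $0<\tau\leq r/2$ it follows that
\begin{equation}\label{poisson}
\mathcal H_rF(\tau)=\tau^s\Big(1-\frac\tau r\Big)^s\Big(\mathcal M_rF+O\big(\tau\,\mathcal M_r(|F|/\sigma)\big)\Big),
\end{equation}
where
\[
\mathcal M_rF=\frac{\sin\pi s}\pi\int_r^\infty\frac{F(\sigma)}{\sigma^s}\,\frac{r^s\,d\sigma}{\sigma(\sigma-r)^s}.
\]
Note that $\mathcal M_rF$ is the mean of $F(\sigma)/\sigma^s$ with respect to a fixed positive probability density in the variable $\sigma/r$. In $(0,r)$ the function $\Ds(\tau(r-\tau))_+^s$ is a negative constant, independent of $r$. So the maximum principle gives
\begin{equation}\label{Usub}
U(\tau)\leq\mathcal H_rU(\tau)+Cr^s\tau^s\qquad\text{for }0<\tau<r\leq\tau_0 .
\end{equation}

\begin{lemma}\label{lem.trace}
The quotient $b$ extends continuously to $\overline\Omega$. Its boundary value $a$ is Lipschitz on $\partial\Omega$ and satisfies \eqref{tang}.
\end{lemma}

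\begin{proof}
Let $a(x_0)=\limsup_{\tau\to0}U(\tau)/\tau^s$. By \eqref{poisson} and \eqref{Usub}, $a(x_0)\leq\mathcal M_rU+Cr^s$. Suppose that $U(r_j)/r_j^s\leq a(x_0)-2\ep$ along a sequence $r_j\to0$. By \eqref{lip}, $U/\sigma^s\leq a(x_0)-\ep$ on $[r_j,(1+c\ep)r_j]$ for large $j$. Then $\limsup\mathcal M_{r_j}U<a(x_0)$, a contradiction. So the limit exists. Continuity and the Lipschitz bound now follow from \eqref{oneD}.

Let $e$ be tangent at $x_0$. Apply Lemma \ref{lem.k} with $k=a_e-a_e(x)$, and let $x\to x_0$ in $\Ds_e\Gamma_e(x)=0$. This gives $G(x_0,e)=a_e(x_0)q(x_0,e)$. Hence $H(x_0,e)=(a_e(x_0)-a(x_0))q(x_0,e)\geq c$, by Lemma \ref{lem.tang}.
\end{proof}

Set $V=U-a(x_0)\tau_+^s$ and $P(y)=2C_0|y-x_0|\rho^s(y)$, and define
\[
Z(\tau)=\min_{\rho(y)=\tau}\big(w-a(x_0)\rho^s+P\big)(y)\qquad\text{for }0\leq\tau\leq\tau_0 .
\]
By \eqref{oneD}, $V\leq Z\leq V+C\tau^{1+s}$, and every minimizer satisfies $|y-x_0|\leq C\tau$. By \eqref{lip}, the function being minimized has gradient at most $C\rho^{s-1}$ in $\Omega$. We extend $Z$ by zero for $\tau<0$, and by $Z(\tau_0)-C(\tau^s-\tau_0^s)$, with $C$ large, for $\tau>\tau_0$. Then, everywhere,
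\begin{gather}
u\geq g+a(x_0)\rho^s+Z(\rho)-P,\label{Zbelow}\\
|Z(\tau)-Z(\sigma)|\leq C|\tau_+^s-\sigma_+^s|,\qquad|Z-V|\leq C\min\{\tau_+^{1+s},\tau_+^s\}.\label{Zprop}
\end{gather}
By Lemma \ref{lem.trace}, $Z(\tau)/\tau^s\to0$ as $\tau\to0$, uniformly in $x_0$.

\begin{lemma}\label{lem.Z}
There is $\tau_1\in(0,\tau_0)$ such that $\Ds Z\leq C$ in $(0,\tau_1)$ in the viscosity sense.
\end{lemma}

\begin{proof}
Let a $\mathcal C^2$ function touch $Z$ from below at $d$, and let $x$ be a minimizer in the definition of $Z(d)$. Equality holds in \eqref{Zbelow} at $x$. So $u$ is touched from below at $x$ by a $\mathcal C^2$ function, and
\[
\Ds_eu(x)\geq G(x,e)-a(x_0)q(x,e)-\Ds_eP(x)+p^{2s}\Ds Z(d)+J(e),
\]
where $0\cdot\infty=0$ and
\[
J(e)=\int_\R\frac{Z(\rho(x+te))-Z(d+t\nabla\rho(x)\cdot e)}{|t|^{1+2s}}\,dt .
\]
Lemma \ref{lem.k} gives $|\Ds_eP(x)|\leq Cp+o(1)$. By \eqref{q} and \eqref{Zprop}, $|J|\leq C$.

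We claim that $J(e)\to0$ uniformly as $\ell\to0$. Assume $\nabla\rho(x)\cdot e=p$, and replace $t$ by $\ell t$. Put $d'=d/\ell^2$ and $p'=p/\ell$, so that $p'+\sqrt{d'}=1$. The new integrand vanishes where $d'+p't\leq0$. Elsewhere, by \eqref{Zprop}, it is bounded by
\[
C\min\big\{t^2(d'+p't)^{s-1},\,(1+|t|)^s\big\}\,|t|^{-1-2s}.
\]
Let $\ep<1/4$. Distinguishing the cases $p'\geq1/2$ and $d'\geq1/4$, we see that the range $|t|<\ep$ contributes at most $C\ep^{1-s}$. The range $|t|>1/\ep$ contributes at most $C\ep^s$. The rest is at most $C(\ep)\sup_{0<\tau\leq2\ell^2/\ep}|Z(\tau)|/\tau^s$, which tends to zero with $\ell$. This proves the claim.

Consider the sum of the terms other than $p^{2s}\Ds Z(d)$. It is always bounded, and by \eqref{tang} it exceeds a positive constant when $\ell$ is small. For small $d$ we therefore have
\[
\Ds_eu(x)\geq c+\big(\Ds Z(d)-C\big)p^{2s}\qquad\text{for all }e\in\Sp .
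\]
Lemma \ref{lem.super} and \eqref{amgm} now bound $\Ds Z(d)$ from above.
\end{proof}

\begin{lemma}\label{lem.V}
For all $\tau>0$ we have $|V(\tau)|\leq C\tau^{2s}$ and $\big|\int_\tau^\infty V(\sigma)\sigma^{-1-2s}d\sigma\big|\leq C$.
\end{lemma}

\begin{proof}
Let $0<2\tau\leq r\leq\tau_1$. Lemma \ref{lem.Z} gives $Z(\tau)\geq\mathcal H_rZ(\tau)-Cr^s\tau^s$, and \eqref{Zprop} gives $\mathcal M_r|Z-V|\leq Cr^s$. Together with \eqref{poisson} and \eqref{Usub}, these yield
\[
|V(\tau)-\mathcal H_rV(\tau)|\leq Cr^s\tau^s .
\]
Dividing by $\tau^s$ and letting $\tau\to0$, we get $|\mathcal M_rV|\leq Cr^s$.

For $\ep>0$, let $\Theta=\sup_{\tau>0}|V(\tau)|\tau^{-s}(\tau+\ep)^{-s}$, which is finite. Then $\mathcal M_r(|V|/\sigma)\leq\Theta(r+\ep)^s/r$. Taking $r=N\tau$ in \eqref{poisson}, we obtain
\[
|V(\tau)|\leq C\big(N^s+N^{s-1}\Theta\big)\tau^s(\tau+\ep)^s\qquad\text{for }\tau\leq\tau_1/N .
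\]
For larger $\tau$ we use $|V|\leq C\tau^s$. A large fixed $N$ gives $\Theta\leq C$, independently of $\ep$. This is the first estimate.

For $r\leq\tau_1$ we have shown that $|\int_r^\infty V\sigma^{-1-s}(\sigma-r)^{-s}d\sigma|\leq C$. Replacing $(\sigma-r)^{-s}$ by $\sigma^{-s}$ changes this integral by at most $C\int_1^\infty\sigma^{s-1}\big((\sigma-1)^{-s}-\sigma^{-s}\big)d\sigma<\infty$. This proves the second estimate for $\tau\leq\tau_1$. For $\tau>\tau_1$ it follows from $|V|\leq C\tau^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.exp}]
Extend $a$ from $\partial\Omega$ by Whitney's method \cite[Chapter VI]{St}, which gives the stated bounds on $D^ja$. Let $v=(b-a)\rho^s$. By \eqref{oneD},
\begin{equation}\label{vV}
|v(y)-V(\rho(y))|\leq C|y-x_0|\rho^s(y)\qquad\text{if }\rho(y)\leq\tau_0 .
\end{equation}
Given $x\in\Omega$, let $x_0$ be a nearest boundary point. Then \eqref{vbound} follows from \eqref{vV}, Lemma \ref{lem.V} and \eqref{lip}.

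To prove \eqref{tail}, assume $\nabla\rho(x)\cdot e=p$. The term $v(x)$ contributes at most $C(d/t_1)^{2s}$. So does the range $t\leq d/p$, where $\rho(x+te)\leq2d$. In the range $t>t_2:=\max\{d/p,cp\}$ we have $|v(x+te)|\leq C(pt)^{2s}$, and $v(x+te)=0$ for $t>Ct_2$. That range contributes at most $Cp^{2s}$.

There remains the range $\max\{t_1,d/p\}<t<cp$, with $c$ small. Here $\sigma=\rho(x+te)$ is increasing in $t$, comparable to $pt$, and less than $\tau_0$. By \eqref{vV}, replacing $v(x+te)$ by $V(\sigma)$ costs at most $C\int_0^{cp}p^st^{-s}dt\leq Cp$. Moreover,
\[
\frac{dt}{t^{1+2s}}=p^{2s}\Big(1+O\Big(\frac d\sigma+\frac\sigma{p^2}\Big)\Big)\frac{d\sigma}{\sigma^{1+2s}},\qquad cd\leq\sigma\leq Cp^2 .
\]
The two estimates of Lemma \ref{lem.V} bound the resulting integral by $Cp^{2s}$.
\end{proof}

\section{Semiconcavity of the remainder}\label{sec.semi}

We compare $u$ with the mean of two of its translates. A negative power of $\rho$ absorbs the errors in directions transversal to the boundary, but it is too weak in tangential directions. There we use \eqref{tang} instead.

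\begin{proof}[Proof of Proposition \ref{prop.semi}]
1. Since $v$ is bounded, we may fix $y$ with $r=|y|$ small. With $C_1$ as in the proof of Lemma \ref{lem.phi}, let $\tilde\rho=\rho+C_1r$. Put $\beta=2s+\gamma$ and
\[
W=r^\beta\tilde\rho^{-\gamma}\quad\text{in }\{\tilde\rho>0\},\qquad W=0\quad\text{elsewhere}.
\]
We claim that, for a small fixed $\gamma\in(0,1-s)$,
\begin{equation}\label{W}
-\Ds_eW(x)\geq c\,(r/d)^\beta\big(p^{2s}+d^s\big)\qquad\text{if }d\geq r,\ e\in\Sp .
\end{equation}

Let $T_\pm$ be the zeros of $\tilde\rho(x+te)$. As in \eqref{chord}, $T=\min|T_\pm|\approx d/\ell$. Consider $\Ds_eW(x)/W(x)$. The complement of $(T_-,T_+)$ contributes at most $-T^{-2s}/(2s)$. For $|t|<T/2$, the function $W(x+te)/W(x)$ has second derivative at most $C\gamma T^{-2}$. On the rest of the chord, concavity of $\tilde\rho$ bounds it by $(1-t/T_\pm)^{-\gamma}$, where $\pm$ is the sign of $t$. The chord thus contributes at most $C\gamma T^{-2s}$, and \eqref{W} follows.

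\smallskip
2. The function $\delta(v,\cdot,y)$ is supported in $\{\tilde\rho\geq C_1r/2\}$ and bounded by $C\tilde\rho^{2s}$. Let $M$ be the maximum of $\delta(v,\cdot,y)/W$ on this set, attained at $x_1$. We have to show that $M\leq C$.

Suppose that $M$ is large. Since $M\leq C(\tilde\rho(x_1)/r)^\beta$, the number $d_1=\rho(x_1)$ is much larger than $r$, and
\[
\ep_1:=(r/d_1)^\beta\leq C/M .
\]
Define
\[
S=\tfrac12\big(u(\cdot+y)+u(\cdot-y)\big),\qquad\psi_1=-\tfrac12\big(\delta(\phi,\cdot,y)+MW\big).
\]
Then $S+\psi_1\leq u$ in $\R^n$, with equality at $x_1$. In the set $\{|\rho-d_1|<d_1/2\}$, the semiconvexity of $f$, Lemma \ref{lem.phi}(ii) and \eqref{W} give
\begin{equation}\label{psi1}
L_AS\geq f-Cr^2\geq f-C\ep_1,\qquad\Ds_e\psi_1\geq\ep_1\big(cM(p^{2s}+d_1^s)-C\big).
\end{equation}

Let $d_0$ be the constant fixed in Step 3, which does not depend on $M$. If $d_1\geq d_0$ and $M$ is large, Lemma \ref{lem.comp} applies to $S$ and to $\psi_1$ plus a sufficiently small bump at $x_1$. This is a contradiction, so $d_1<d_0$.

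\smallskip
3. Let $\Lambda$ be large, and let $d_0\leq\Lambda^{-2}$. Take $\chi_0\in\mathcal C_c^\infty(-\frac14,\frac14)$ with $0\leq\chi_0\leq1$ and $\chi_0=1$ near $0$. Put
\[
\chi(x)=\chi_0\Big(\frac{|x-x_1|}{\Lambda d_1}\Big)\chi_0\Big(\frac{\rho(x)-d_1}{d_1}\Big),\qquad O=\{|x-x_1|<\Lambda d_1,\ |\rho-d_1|<d_1/2\},
\]
and $Q=\operatorname{supp}\chi$. By \eqref{vbound}, $|v|<C_2d_1^{2s}$ in $O$, with $C_2$ independent of $\Lambda$. Define
\[
\psi_2=\phi+C_2d_1^{2s}(2\chi-1)\quad\text{in }O,\qquad\psi_2=u\quad\text{outside }O .
\]
Then $\psi_2\leq u$ outside $Q$, and $\psi_2(x_1)>u(x_1)$.

For $x\in Q$ and $e\in\Sp$, let $t_1=c\min\{\Lambda d_1,d_1/p\}$, and note that $t_1^2\leq c^2d_1$. For $|t|<t_1$ we have $x+te\in O$ and $|\partial_t^2\chi(x+te)|\leq Ct_1^{-2}$. For $|t|>t_1$ we use \eqref{tail} and the global bound $|\psi_2-\phi-v|\leq Cd_1^{2s}$. With Lemma \ref{lem.phi}(i), this gives
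\[
\Ds_e\psi_2(x)\geq H(x,e)-C\big(\Lambda^{-2s}+p^\kappa\big)-o(1).
\]
By \eqref{tang}, we can fix $\Lambda$ and then $d_0$ so that the right-hand side exceeds some $c_0>0$ for small $p$. Hence
\begin{equation}\label{psi2}
\Ds_e\psi_2(x)\geq c_0-Cp^{2s}\qquad\text{for }x\in Q,\ e\in\Sp .
\end{equation}

\smallskip
4. Let $\ep=C_3\ep_1$ and $\psi=(1-\ep)\psi_1+\ep\psi_2$, with $C_3\geq1$ a large fixed constant. For large $M$ we have $\ep\leq1/2$, and \eqref{psi1} and \eqref{psi2} give
\[
\Ds_e\psi\geq\ep\Big(\frac{c_0}2+\Big(\frac{cM}{C_3}-C\Big)p^{2s}\Big)\quad\text{in }Q,\qquad L_A\big((1-\ep)S\big)\geq f-C\ep\quad\text{near }Q .
\]
Since $|\nabla\rho|\geq c$ in $Q$, estimate \eqref{amgm} shows that Lemma \ref{lem.comp} applies to $(1-\ep)S$ and $\psi$ when $M$ is large. But $(1-\ep)S+\psi$ exceeds $u$ at $x_1$. This contradiction bounds $M$.
\end{proof}

\section{A solution for which the equation is nowhere uniformly elliptic}\label{sec.example}

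Convex solutions of $\det D^2u=1$ are smooth outside a closed set of zero $(n-1)$-dimensional measure, whatever their boundary values \cite{M}. One might hope that $\D u=1$ is likewise locally uniformly elliptic outside a small set, with no hypothesis at all. This is false. The exponent below becomes that of Pogorelov's example when $s=1$, and the construction uses a family of lines of Nikodym type.

\begin{theorem}\label{thm.example}
Let $\max\{0,2s-1\}<\alpha<2s(1-1/n)$ with $\alpha\neq1$. There is a viscosity solution of $\D u=1$ in a ball $\Omega$, satisfying $|\delta(u,x,y)|\leq C|y|^\alpha$ for all $x,y\in\R^n$, with the following properties.
\begin{enumerate}
\item[(i)] For every $x\in\Omega$ there is $e\in\Sp$ with $\Ds_eu(x)=0$.
\item[(ii)] There is no $\theta>0$ and no nonempty open subset of $\Omega$ in which $u$ solves $\D^\theta u=1$.
\item[(iii)] If $n\geq3$ and $\alpha'>\alpha$, then $u$ is not $\mathcal C^{\alpha'}$ in any nonempty open subset of $\Omega$.
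\end{enumerate}
\end{theorem}

\begin{proof}
1. Write $x=(x',t)\in\R^{n-1}\times\R$, and let $\Omega$ be the unit ball centered at $(0,2)$. Fix $\ep>0$ with $\ep+\alpha(1+\ep)\leq2s(1-1/n)$. For a large $j_0$, set
\[
O=\bigcup_{j\geq j_0}\bigcup_{k\in\mathbb Z}\big(k2^{-j},\,k2^{-j}+2^{-j(1+\ep)}\big),\qquad Y=(\R\setminus O)^{n-1}.
\]
With $\mathbf 1=(1,\dots,1)\in\R^{n-1}$, define
\[
\Gamma(y)=\sum_{i=1}^{n-1}\int_0^{y_i}1_O,\qquad\Phi_t(y)=y-t\,\Gamma(y)\mathbf 1 .
\]
Then $|\Gamma(y)|\leq\ep_0(1+|y|)$, where $\ep_0\to0$ as $j_0\to\infty$. For $0\leq t\leq1/(2n)$, the map $\Phi_t$ is a $2$-bi-Lipschitz bijection of $\R^{n-1}$. Let $E$ be the union of the lines $t\mapsto(\Phi_t(y),t)$ with $y\in Y$ and $|y|\leq2$. This set is closed, and for large $j_0$ the lines have slope $|\Gamma(y)\mathbf 1|\leq1/10$.

We claim that $\Omega\subset E$. For $(x',t)\in\Omega$, the function $\tau\mapsto\tau-t\,\Gamma(x'+\tau\mathbf 1)$ tends to $\pm\infty$ as $\tau\to\pm\infty$. Let $\tau$ be its largest zero, and let $y=x'+\tau\mathbf 1$. Then $\Phi_t(y)=x'$ and $|y|\leq2$. If $y\notin Y$, the function would be nonincreasing near $\tau$, because $t>1$. This is impossible at the largest zero, and the claim follows.

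\smallskip
2. Let $u_0$ be the $\alpha$-th power of the regularized distance to $E$ \cite[Chapter VI]{St}, multiplied by a nonnegative cutoff equal to one in $B_{200}$. Then $u_0\in\mathcal C^\alpha(\R^n)$. We show that $L_Au_0(x)\geq c$ for all $x\in\Omega$ and $A\in\A$.

Put $\lambda=\lambda_{\max}(A)$, $r=\lambda^{-n/(n-1)}$ and $\mathcal E=100\lambda^{-1}AB_1$. Since $u_0\geq0=u_0(x)$,
\[
L_Au_0(x)\geq c\lambda^{2s}\fint_{x+\mathcal E}u_0 .
\]
If $x+\mathcal E$ contains a point at distance at least one from $E$, the average is at least $c$, by convexity of $\mathcal E$, and we are done.

Otherwise the long axis of $\mathcal E$ is steep, and $x+\frac12\mathcal E$ contains a point $z$ of height $1/(4n)$. The second largest semiaxis is at least $r$, so $\mathcal E$ contains a centered horizontal segment $\Sigma$ of length $r$. For small $c$, the set $z+c\mathcal E+c\Sigma$ lies in $x+\mathcal E$ and in the slab $0<t<1/(2n)$. By Fubini's theorem it suffices to estimate the mean of $u_0$ over horizontal segments of length $cr$ in this set.

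Along the preimage under $\Phi_t$ of such a segment, some coordinate varies by at least $c'r$. It therefore crosses the midpoint of one of the intervals defining $O$, with $2^{-j}\approx r$. So a subsegment of length $\approx r^{1+\ep}$ stays at distance at least $cr^{1+\ep}$ from $E$. The mean is thus at least $cr^{\ep+\alpha(1+\ep)}\geq c\lambda^{-2s}$, as required.

\smallskip
3. Choose $N$ with $\D(Nu_0)\geq2$ in $\Omega$. If $n=2$, let $u=Nu_0$. If $n\geq3$, let
\[
u(x)=Nu_0(x)+\sum_{j\geq1}2^{-j}|x_1-x_2-\tau_j|^\alpha,
\]
where the $\tau_j$ are distinct and dense in $[-2,2]$. For our range of $\alpha$ we have $\Ds|\tau|^\alpha=c|\tau|^{\alpha-2s}$ with $c>0$. Hence $\D u\geq2$ in $\Omega$, and the comparison principle for $\D^\theta$ \cite{CS1} gives (ii).

The function $u$ is constant on each of the lines forming $E$, which gives (i). If a test function $\psi$ touches $u$ strictly from below at $x$, then $\Ds_e\psi(x)<0$ for the direction $e$ in (i). Letting $z_j\to0$ in \eqref{thin} and normalizing the determinant, we find $\D\psi(x)=-\infty$. So $u$ is a supersolution, and therefore a solution, of $\D u=1$.

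Finally, let $n\geq3$ and let $x\in\Omega$ satisfy $x_1-x_2=\tau_j$. By dominated convergence, $\delta(u,x,te_1)/t^\alpha\to2^{1-j}$ as $t\downarrow0$. This gives (iii).
\end{proof}

\begin{remark}
The function $Nu_0$ vanishes in $\Omega$ and solves $\D u=1$ there in the viscosity sense, although the pointwise value of the operator is at least $2$. So the supersolution half of \cite[Lemma 2.2]{CC} cannot be applied to rough functions. This is why we have worked with Lemma \ref{lem.super} instead.
\end{remark}

\appendix
\section{Fractional Laplacians along chords}\label{app}

Lemma \ref{lem.chord} is a version for chords, including tangential ones, of the transmission property studied by Grubb \cite{G}.

\begin{proof}[Proof of Lemma \ref{lem.chord}]
1. For $\Phi\in\mathcal C^\infty[-1,1]$, let $\mathcal T\Phi=\Ds\big((1-\sigma^2)_+^s\Phi\big)$ in $(-1,1)$. By \cite[Theorem 3.14]{ABBM}, the Gegenbauer polynomials $C_k^{(s+1/2)}$ are eigenfunctions of $\mathcal T$, with eigenvalues $-c_s\Gamma(k+2s+1)/k!$, where $c_s>0$. Smooth functions are exactly those with rapidly decreasing Gegenbauer coefficients. Hence $\mathcal T$ and $\mathcal T^{-1}$ are continuous on $\mathcal C^\infty[-1,1]$. They map $\sigma^k$ to a polynomial of the same degree and parity.

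\smallskip
2. Let $t_0=(t_++t_-)/2$ and $l=(t_+-t_-)/2$. We claim that
\[
\rho(x+te)=m(x,e,t)\big(l^2-(t-t_0)^2\big),
\]
where $t_0$, $l^2$ and $m>0$ are smooth for $(x,e)\in\overline\Omega\times\Sp$.

The function $t\mapsto\rho(x+te)$ has a nondegenerate maximum $\rho^*(x,e)$, smooth in $(x,e)$. By the Morse lemma, a smooth change of variable $t=t(x,e,\xi)$ turns it into $\rho^*-\xi^2$. Then $t_\pm=t(x,e,\pm\sqrt{\rho^*})$. A smooth symmetric function of $t_\pm$ is thus a smooth even function of $\sqrt{\rho^*}$, and so a smooth function of $\rho^*$ and the parameters, by Whitney's theorem \cite{W}. This applies to $t_0$, to $l^2$, and to $-m$, which is the second divided difference of $\rho(x+\,\cdot\,e)$ at $t_-,t_+,t$.

\smallskip
3. Rescale each chord to $[-1,1]$. Both assertions then reduce to the following: if $\Phi(x,e,t)$ is smooth, so is
\[
(x,e)\mapsto\mathcal T^{\pm1}\big[\Phi(x,e,t_0+l\,\cdot)\big](-t_0/l).
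\]
Expand $\Phi$ at $t=t_0$ to order $N$. By Step 1, each monomial $(l\sigma)^k$ produces a polynomial in $t_0$ and $l^2$. The remainder produces $l^N\Psi(x,e,l,t_0/l)$ with $\Psi$ smooth. In $\Omega\times\Sp$ we have $|t_0|<l$, and each derivative of such an expression lowers the power of $l$ by at most two. So the derivatives of order at most $N/2$ are bounded. Since $N$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
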